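\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[nohead,margin=1.0in]{geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}

\title{Which Boundary Excitations Determine the Potential and Order in One-Dimensional Time-Fractional Diffusion?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the potential and the order $\alpha\in(0,2)$ in a one-dimensional time-fractional diffusion equation from Cauchy data at one end point, given on an arbitrary time window. The initial data, the earlier boundary flux and the source are unknown, and the source is only assumed to be analytic in time on the window. We characterize the excitations for which the recovery is unique: it fails exactly for lacunary excitations, whose frequencies satisfy the M\"untz condition $\sum|z_n|^{-\alpha/2}<\infty$. In particular, no rest period is needed. Every excitation that is analytic at some but not all points of the window gives uniqueness, and so does a generic one. For time-independent sources we further prove that an observation made after an unknown excitation has stopped determines the order, the potential and the excitation itself, provided that $2\alpha$ is not an integer. This fails for each of the remaining orders $\frac12$, $1$ and $\frac32$.
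\end{abstract}

\section{Introduction}
We study an inverse coefficient problem for time-fractional diffusion on $\Omega=(0,1)$. Given $T>0$, let $u$ solve
\begin{equation}\label{eqn:fde}
\left\{\begin{aligned}
\partial_t^\alpha u-\mathcal Au&=f,&&\mbox{in }\Omega\times(0,T),\\
-a(0)\partial_xu(0,t)=g(t),\quad u(1,t)&=0,&&\mbox{in }(0,T),\\
u(0)&=u_0,&&\mbox{in }\Omega,\\
\partial_tu(0)&=u_1,&&\mbox{in }\Omega,\mbox{ if }\alpha>1.
\end{aligned}\right.
\end{equation}
Here $\mathcal Au=\partial_x(a\partial_xu)-qu$, the coefficient $a\in C^2(\overline\Omega)$ is positive and known, and $q$ belongs to $\mathcal Q=\{q\in L^\infty(\Omega):q\ge0\}$. The order $\alpha$ lies in $(0,2)$. We set $\partial_t^1=\partial_t$, and otherwise use the Djrbashian-Caputo derivative
\[
\partial_t^\alpha u(t)=\frac1{\Gamma(n-\alpha)}\int_0^t(t-s)^{n-\alpha-1}u^{(n)}(s)\,\d s,\qquad n=\lceil\alpha\rceil .
\]
All data are real, and we put $u_1=0$ when $\alpha\le1$.

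Such equations describe anomalous transport in media with memory \cite{MK,Jin}. When only one end of the medium is accessible, its initial state and internal sources are rarely known. Because of the memory, the flux applied before the measurement started also matters.

The inverse problem is to find $\alpha$ and $q$ from $g$ and $h=u(0,\cdot)$ on a window $I=(T_1,T_2)\subset(0,T)$. Jin and Zhou \cite{JZ} proved uniqueness for $\alpha\in(0,1)$, with $u_0$ and a time-independent $f$ unknown, when $g$ vanishes from $t=0$ until some time inside $I$ and is then switched on. They also observed that some condition on $g$ is needed. We obtain two improvements.
\begin{itemize}
\item Theorem \ref{thm:main} gives a \emph{necessary and sufficient} condition on $g$, when the unknown source is analytic in time on $I$ and arbitrary before. Uniqueness holds if and only if $g$ is not $\frac\alpha2$-lacunary on $I$ (definition \ref{def:lac}). By corollary \ref{cor:generic}, this covers generic $g$, and every $g$ that is analytic at some but not all points of $I$. The latter class contains the excitations of \cite{JZ}.
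\item Theorem \ref{thm:blind} treats time-independent sources and an \emph{unknown} excitation that has stopped before $I$. Then $h|_I$ determines $\alpha$, $q$ and $g$ whenever $2\alpha\notin\mathbb Z$. By proposition \ref{prop:half}, the excluded orders are true exceptions. Thus $\frac12$ is the only exceptional order in subdiffusion.
\end{itemize}

We now compare these results with earlier work. For known initial data, uniqueness goes back to Pierce \cite{Pierce} for $\alpha=1$; see \cite{CNYY,RY,IIY} for fractional orders. Unknown initial data have been removed by means of a rest period, during which the free response is observed and from which it is continued analytically. Besides \cite{JZ}, this device is used by Zhao, Banda and Guo \cite{ZBG} for the heat equation, by Kian \cite{Kian} in higher dimensions with a special input (see also \cite{CJLZ}), and by Janno \cite{Janno24} for equations with unknown history. In theorem \ref{thm:main} the free response need never be observed on its own. Cen et al.\ \cite{CJKSZZ} recover two coefficients, the order and the length of the interval from measurements outside the support of a prescribed excitation. Janno and Kian \cite{JK} and Janno \cite{Janno26} recover unknown sources from later measurements. Their elliptic operator is known, and they use an irrational order to recover the dependence on both space and time. Ashurov and Yamamoto \cite{AY} recover an irrational order and a temporal source factor with unknown initial value, for a known operator and from data for all $t>0$. In theorem \ref{thm:blind} the operator and the excitation are both unknown, and all rational orders are settled. Its proof takes from \cite{JK,Janno26} the idea of comparing branches of the Laplace transform.

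Section \ref{sec:prelim} contains the tools and a representation of $h$, and section \ref{sec:unique} the uniqueness results. A construction of potentials is deferred to the appendix. We write $c$ for a positive constant that may change from line to line, $(\cdot,\cdot)$ for the bilinear $L^2(\Omega)$ pairing, and $\hat v(z)=\int_0^\infty e^{-zt}v(t)\,\d t$. An integrable function is called analytic at a point if it agrees almost everywhere with a real analytic function near that point.

\section{The direct problem}\label{sec:prelim}
\subsection{Preliminaries}
Let $A$ be the operator $-\mathcal A$ in $L^2(\Omega)$ with the conditions $v'(0)=v(1)=0$. Denote its eigenvalues by $0<\lambda_1<\lambda_2<\cdots$ and its orthonormal eigenfunctions by $\varphi_n$. Let $\psi(x,\eta)$ solve $\mathcal A\psi=\eta\psi$ with $\psi(1)=0$ and $a(1)\psi'(1)=-1$, and put
\[
N(\eta)=\psi(0,\eta),\qquad D(\eta)=-a(0)\psi'(0,\eta),\qquad \ell=\int_0^1a^{-1/2}\,\d x .
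\]
We use the following standard consequences of the Liouville transformation \cite{LS}. The functions $\psi$, $N$ and $D$ are entire in $\eta$ and bounded by $ce^{\ell|\eta|^{1/2}}$. The zeros of $D$ are the points $-\lambda_n$, and they are simple. Moreover,
\begin{gather}
\sqrt{\lambda_n}=(n-\tfrac12)\pi/\ell+O(n^{-1}),\qquad |\varphi_n(0)|\ge c^{-1},\qquad \|\varphi_n^{(j)}\|_{L^\infty}\le cn^j\quad(j=0,1,2),\label{eqn:eig}\\
D(\zeta^2)=(a(0)/a(1))^{1/4}\cosh\ell\zeta+O(|\zeta|^{-1}e^{\ell|\Re\zeta|}).\label{eqn:D}
\end{gather}
Green's identity gives $\psi/D=\sum_n\varphi_n(0)\varphi_n/(\eta+\lambda_n)$. We define the Weyl function $m$ and the functional $R$ by
\begin{equation}\label{eqn:m}
m(\eta)=\frac{N(\eta)}{D(\eta)}=\sum_{n=1}^\infty\frac{\varphi_n(0)^2}{\eta+\lambda_n},\qquad
R(\eta)v=\frac{(v,\psi(\cdot,\eta))}{D(\eta)}=\big((A+\eta)^{-1}v\big)(0).
\end{equation}
In each sector $|\arg\eta|\le\vartheta<\pi$ we have $|\eta|+n^2\le c|\eta+\lambda_n|$, and
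\begin{gather}
|m(\eta)|\le c(1+|\eta|)^{-1/2},\qquad |m(\eta)-m(0)|\le c|\eta|,\qquad \|R(\eta)\|\le c|\eta|^{-3/4},\label{eqn:bounds}\\
m(\eta)=(a(0)\eta)^{-1/2}(1+o(1))\quad\mbox{as }|\eta|\to\infty.\label{eqn:asym}
\end{gather}
The function $m$ determines the spectral data $\{\lambda_n,\varphi_n(0)^2\}$, and these determine $q$ by the Marchenko and Gel'fand-Levitan uniqueness theorem \cite{GL,Mar}. A tilde will mark the objects belonging to a second set of data. The next result, proved in the appendix, provides potentials whose Weyl functions agree on a prescribed sequence.

\begin{proposition}\label{prop:deform}
Let $q\in\mathcal Q$ with $\operatorname{ess\,inf}q>0$, and let $\epsilon>0$. Let $(\eta_j)\subset\mathbb C\setminus\{0\}$ be a finite or infinite sequence, invariant under conjugation (with multiplicities), such that $\sum|\eta_j|^{-1/2}\le\ell/16$. Then there is $\tilde q\in\mathcal Q$, with $\tilde q-q$ continuous and $0<\|\tilde q-q\|_{L^\infty}<\epsilon$, such that $\tilde m-m=F/D$. Here $F$ is entire and divisible by $\prod(1-\eta/\eta_j)$, $F(0)\ne0$, and
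\begin{equation}\label{eqn:F}
|F(\zeta^2)|\le c|\zeta|^{-8}e^{\ell|\Re\zeta|/2}.
\end{equation}
\end{proposition}

Next we recall differential operators of infinite order. If $P(z)=\sum p_jz^j$ is entire of order less than one, then $P(\partial)=\sum p_j\partial_t^j$ acts on the holomorphic functions in any open set, by Cauchy's estimates. A function $\chi\in C_c^\infty(0,\infty)$ is of Gevrey class $s$ if $\|\chi^{(j)}\|_{L^\infty}\le c^{j+1}(j!)^s$. Such cut-off functions exist for every $s>1$. If $|P(z)|\le ce^{c|z|^\kappa}$ with $\kappa<1/s$, then $|p_j|\le c^{j+1}(j!)^{-1/\kappa}$. Hence $P(\partial)\chi$ is smooth, is supported in $\operatorname{supp}\chi$, and has Laplace transform $P\hat\chi$.

\begin{lemma}\label{lem:entire}
Let $P\not\equiv0$ be entire of order $\kappa<1$.
\begin{itemize}
\item[{\rm(i)}] If $\gamma>\kappa$ and $\nu\ge1$, then $|P(z)|\ge e^{-|z|^\gamma}$ for all large $z$ outside the discs $|z-z_n|<|z_n|^{-\nu}$ around the nonzero zeros $z_n$ of $P$.
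\item[{\rm(ii)}] If $W$ is holomorphic in a bounded convex domain, then $P(\partial)U=W$ has a holomorphic solution there.
\item[{\rm(iii)}] A holomorphic solution of $P(\partial)U=0$ in a domain extends holomorphically to its convex hull.
\end{itemize}
\end{lemma}
Part (i) is in \cite[section 8.71]{Tit} and part (ii) is \cite[theorem 1]{Kor}. Part (iii) is P\'olya's generalization of the Fabry gap theorem \cite{Polya}; see also \cite[theorem 3]{Kor}.

We call $b$ a \emph{symbol} if it is holomorphic in some sector $\{|z|>r_0,\ |\arg z-\frac\pi2|<\theta_0\}$ and satisfies $|b(z)|\le ce^{c|z|^\gamma}$ there, for some $\gamma\in(0,1)$. A set is \emph{thin} if it is covered by discs with a finite sum of radii. Every point is the centre of a circle of uniformly bounded radius that avoids a given thin set. The maximum principle therefore gives the following rule.
\begin{itemize}
\item[(M)] If a function is holomorphic for large $z$ in a sector and is $O(e^{c|z|^\gamma})$ outside a thin set, then it obeys a bound of this form for all large $z$ in any strictly smaller sector.
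\end{itemize}

Let $V(\omega)$ be measurable and $O(e^{c\omega^\gamma})$ on $[\omega_0,\infty)$, with $\gamma<1$. We say that $V$ is \emph{regular} at $t_0\in\mathbb R$ if $\int_{\omega_0}^\infty e^{i\omega t}V(\omega)\,\d\omega$ extends holomorphically from $\Im t>0$ to a neighbourhood of $t_0$. Changing $\omega_0$ only adds an entire function. For a real $v\in L^1(0,\infty)$, consider the Cauchy integral
\begin{equation}\label{eqn:cauchy}
\mathcal Cv(t)=\frac1{2\pi i}\int_0^\infty\frac{v(s)}{s-t}\,\d s=\frac1{2\pi}\int_0^\infty e^{i\omega t}\hat v(i\omega)\,\d\omega,\qquad \Im t>0 .
\end{equation}
Then \emph{$v$ is analytic at $t_0>0$ if and only if $\hat v(i\omega)$ is regular at $t_0$}. Indeed, if $v$ is analytic, the path in the first integral can be pushed below $t_0$. The converse holds because $2\Re\,\mathcal Cv$ is the Poisson integral of $v$.

The next lemma is a simple form of the microlocality of convolution operators known from hyperfunction theory, cf.\ \cite{Kawai}. We give a direct proof.

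\begin{lemma}\label{lem:local}
If $V$ is regular at $t_0$ and $b$ is a symbol, then $b(i\omega)V(\omega)$ is regular at $t_0$.
\end{lemma}
\begin{proof}
We may assume $t_0=0$, $\theta_0<\frac\pi2$ and $\omega_0>r_0$. Put
\[
U(s)=\int_{\omega_0}^\infty e^{i\omega s}V(\omega)\,\d\omega,\qquad B(\tau)=\frac1{2\pi}\int_{\omega_0}^\infty e^{i\omega\tau}b(i\omega)\,\d\omega .
\]
Rotating the second path about $\omega_0$, by angles in $(-\theta_0,\theta_0)$, continues $B$ to $-\theta_0<\arg\tau<\pi+\theta_0$. The angles $\pm\theta_0/2$ show that $B(\tau)=O(|\tau|^{-1})$ as $|\Re\tau|\to\infty$ with $\Im\tau$ bounded. For $y>0$ the function $U$ is square integrable on $\mathbb R+iy$, and Plancherel's theorem gives
\begin{equation}\label{eqn:conv}
\int_{\omega_0}^\infty e^{i\omega t}b(i\omega)V(\omega)\,\d\omega=\int_{\mathbb R+iy}B(t-s)U(s)\,\d s,\qquad\Im t>y .
\end{equation}
Suppose that $U$ extends to $|s|<3\delta$. Take $\mu=\tan(\theta_0/2)<1$ and $y=\mu\delta$. By Cauchy's theorem, the line in \eqref{eqn:conv} may be replaced by the graph
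\[
\Gamma=\{x+i\mu\min(|x|-\delta,\delta):x\in\mathbb R\}.
\]
If $t$ lies above $\Gamma$ and $s\in\Gamma$, then $\Im(t-s)>-\mu|\Re(t-s)|$, so $t-s$ is in the domain of $B$. By the Cauchy-Schwarz inequality, the integral over $\Gamma$ converges locally uniformly for such $t$. It is thus holomorphic in the region above $\Gamma$, which contains $0$.
\end{proof}

\subsection{Representation of the observation}
We call $(\alpha,q,u_0,u_1,f,g)$ \emph{admissible} if $\alpha\in(0,2)$, $q\in\mathcal Q$, $u_0,u_1\in L^2(\Omega)$, $g\in L^1(0,T)$, and $f\in L^1(0,T;L^2(\Omega))$ is analytic on $I$ as an $L^2(\Omega)$-valued function. Unless stated otherwise, $f$ and $g$ are extended by zero. As usual, the weak solution of \eqref{eqn:fde} and its trace are defined by their Laplace transforms:
\begin{equation}\label{eqn:lap}
\hat u=\hat g\,\frac{\psi(\cdot,z^\alpha)}{D(z^\alpha)}+(A+z^\alpha)^{-1}Y,\qquad \hat h=m(z^\alpha)\hat g+R(z^\alpha)Y,\qquad Y=\hat f+z^{\alpha-1}u_0+z^{\alpha-2}u_1 .
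\end{equation}
Expanding in $\varphi_n$ gives the Mittag-Leffler series used in \cite{JZ}. Fix $\theta\in(0,\frac\pi4)$ such that $\alpha(\frac\pi2+\theta)<\pi$ for the orders under consideration, and let $\Sigma=\{z\ne0:|\arg z|<\frac\pi2+\theta\}$.

\begin{proposition}\label{prop:rep}
For admissible data, $h=k*g+h_0$, where $k\in L^1(0,\infty)$, $\hat k(z)=m(z^\alpha)$, and $h_0$ is independent of $g$ and analytic on $I$. The function $k*g$ is analytic at each $t>0$ at which $g$ is analytic. If $g=0$, then $u\in L^1(0,T;L^2(\Omega))$ is analytic on $I$.
\end{proposition}
\begin{proof}
We use the standard inversion on a Hankel contour in $\Sigma$, with inner radius $|t|^{-1}$. Applied to a holomorphic function that is $O(|z|^{-\beta})$ in $\Sigma$, it yields a function $K(t)$ that is holomorphic and $O(|t|^{\beta-1})$ in $|\arg t|<\theta/2$. For $\beta>0$ this is the inverse Laplace transform. By \eqref{eqn:bounds} and $\|(A+z^\alpha)^{-1}\|\le c|z|^{-\alpha}$, all the factors of $\hat g$, $\hat f$, $u_0$ and $u_1$ in \eqref{eqn:lap} satisfy such a bound with some $\beta>0$. So the initial data contribute locally integrable functions that are analytic for $t>0$, while $f$ and $g$ enter through convolutions with such kernels $K$. In particular, the solution up to time $t$ does not depend on later data.

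We have $|k(t)|\le ct^{\alpha/2-1}$. The contour integral of a constant vanishes, so the bound on $m(\eta)-m(0)$ also gives $|k(t)|\le ct^{-1-\alpha}$. Hence $k\in L^1(0,\infty)$.

Finally, let $v$ be integrable and analytic at $t_0>0$, and take $t_1<t_0$ close to $t_0$. Both terms in
\begin{equation}\label{eqn:split}
K*v(t)=\int_0^{t_1}K(t-s)v(s)\,\d s+(t-t_1)\int_0^1K\big((1-s)(t-t_1)\big)v\big(t_1+s(t-t_1)\big)\,\d s
\end{equation}
are holomorphic for complex $t$ near $t_0$. This proves the remaining assertions.
\end{proof}

\section{Uniqueness}\label{sec:unique}
We compare two admissible sets of data with the same Cauchy data on the window:
\begin{equation}\label{eqn:data}
g=\tilde g\quad\mbox{and}\quad h=\tilde h\qquad\mbox{a.e.\ on }I .
\end{equation}
We write $\sigma(z)=m(z^\alpha)-\tilde m(z^{\tilde\alpha})$.

\subsection{The excitations that give uniqueness}
One might expect every non-analytic $g$ to give uniqueness. This is false, even for $f=0$ and $I=(0,T)$.

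\begin{example}\label{exam:counter}
Let $\omega_n>0$ with $\sum\omega_n^{-\alpha/2}\le\ell/32$, and let $\eta_n=(i\omega_n)^\alpha$. Proposition \ref{prop:deform} gives $q\neq\tilde q$ with $m(\eta_n)=\tilde m(\eta_n)$ for all $n$. For a real summable sequence $(d_n)$, and with $E_{\alpha,1}$ the Mittag-Leffler function, put
\[
u(x,t)=\Re\sum_n\alpha d_nE_{\alpha,1}(\eta_nt^\alpha)\frac{\psi(x,\eta_n)}{D(\eta_n)},
\]
and define $\tilde u$ likewise. These functions solve \eqref{eqn:fde} with zero source and have the same Cauchy data for all $t>0$. The function $\alpha E_{\alpha,1}((i\tau)^\alpha)-e^{i\tau}$ is bounded and holomorphic in a sector around $\tau>0$ \cite[section 3.1]{Jin}. Hence $g(t)-\sum d_n\cos\omega_nt$ is analytic for $t>0$. In particular, $g$ can be nowhere differentiable.
\end{example}

The following definition describes the obstruction in general. For $\kappa\in(0,1)$, let $\mathcal P_\kappa$ be the set of products
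\[
P(z)=\prod_n\Big(1-\frac z{z_n}\Big),\qquad z_n\in\mathbb C\setminus\{0\},\qquad\sum_n|z_n|^{-\kappa}<\infty .
\]
Finite and empty products are allowed. Each such $P$ satisfies $|P(z)|\le e^{c|z|^\kappa}$.

\begin{definition}\label{def:lac}
A function $g\in L^1(0,T)$ is \emph{$\kappa$-lacunary} on $I$ if, for some $P\in\mathcal P_\kappa$, the function $P(\partial)\mathcal Cg$ extends holomorphically from the upper half-plane across $I$.
\end{definition}
This depends only on $g|_I$, and analytic functions are lacunary with $P=1$. By \eqref{eqn:cauchy}, it is equivalent to the regularity of $(P\hat g)(i\omega)$ on $I$. The next lemma explains the exponent $\alpha/2$.

\begin{lemma}\label{lem:factor}
Let $\tilde\alpha=\alpha$ and $\tilde q\ne q$, and let $z_n$ be the zeros of $\sigma$ in $\Sigma$, with multiplicities. Then $P_\sigma=\prod(1-z/z_n)$ belongs to $\mathcal P_{\alpha/2}$. For each $\gamma\in(\frac\alpha2,1)$ we have $|P_\sigma(z)/\sigma(z)|\le ce^{c|z|^\gamma}$ for large $z$ with $|\arg z|\le\frac\pi2+\frac\theta2$.
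\end{lemma}
\begin{proof}
Since $q\ne\tilde q$, the meromorphic function $m-\tilde m$ is not identically zero. For $\Re\zeta>1$, \eqref{eqn:eig} gives
\[
\sum_n|\zeta^2+\lambda_n|^{-1}\le\sum_n\big(|\zeta-i\sqrt{\lambda_n}|^{-2}+|\zeta+i\sqrt{\lambda_n}|^{-2}\big)\le c .
\]
So $(m-\tilde m)(\zeta^2)$ is bounded in this half-plane, and its zeros there satisfy the Blaschke condition $\sum(\Re\zeta-1)/|\zeta|^2<\infty$. The map $z\mapsto z^{\alpha/2}$ sends $\Sigma$ conformally onto a sector in which $|\zeta|\le c\Re\zeta$. Only finitely many $z_n$ lie in a bounded set. Therefore $\sum|z_n|^{-\alpha/2}<\infty$.

The function
\[
\frac{P_\sigma(z)}{\sigma(z)}=\frac{P_\sigma(z)\,(D\tilde D)(z^\alpha)}{(N\tilde D-\tilde ND)(z^\alpha)}
\]
is holomorphic in $\Sigma$, and its numerator is $O(e^{c|z|^{\alpha/2}})$. Apply lemma \ref{lem:entire}(i) to $N\tilde D-\tilde ND$, which has order at most $\frac12$, with $\nu=1+1/\alpha$. For a large zero $\eta$, the preimage in $\Sigma$ of its exceptional disc under $z\mapsto z^\alpha$ has diameter $O(|\eta|^{-2})$. These diameters are summable. So the denominator has modulus at least $e^{-|z|^\gamma}$ outside a thin set, and (M) completes the proof.
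\end{proof}

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,2)$ and $g\in L^1(0,T)$.
\begin{itemize}
\item[{\rm(i)}] Suppose that $g$ is not $\frac\alpha2$-lacunary on $I$. If $(\alpha,q,u_0,u_1,f,g)$ and $(\tilde\alpha,\tilde q,\tilde u_0,\tilde u_1,\tilde f,\tilde g)$ are admissible and satisfy \eqref{eqn:data}, then $\tilde\alpha=\alpha$ and $\tilde q=q$. For $\tilde\alpha=\alpha$, it suffices that $g$ is not analytic on all of $I$.
\item[{\rm(ii)}] Suppose that $g$ is $\frac\alpha2$-lacunary on $I$. Then for every $q\in\mathcal Q$ with $\operatorname{ess\,inf}q>0$ there are potentials $\tilde q\ne q$ in $\mathcal Q$, arbitrarily close to $q$ in $L^\infty(\Omega)$, with the following properties.
\begin{itemize}
\item[{\rm(a)}] For all admissible $(\alpha,q,u_0,u_1,f,g)$ there is $\tilde f$ such that $(\alpha,\tilde q,u_0,u_1,\tilde f,g)$ is admissible and $\tilde h=h$ on $(0,T)$.
\item[{\rm(b)}] For every open interval $J$ with $\overline J\subset I$ there is $g_1\in C^\infty[0,T]$, analytic on $J$, such that the excitation $g-g_1$, with zero initial data and zero source, gives $\tilde h=h$ on $J$.
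\end{itemize}
\end{itemize}
\end{theorem}
Parts (i) and (ii)(a) form the characterization. Part (ii)(b) shows that, up to an analytic correction of $g$, the obstruction persists without any source.

\begin{proof}
Put $w=(k-\tilde k)*g\in L^1(0,\infty)$, so that $\hat w=\sigma\hat g$ for $\Re z\ge0$.

(i) We have $h-\tilde h=w+\tilde k*(g-\tilde g)+h_0-\tilde h_0$. By \eqref{eqn:data} and proposition \ref{prop:rep}, $w$ is analytic on $I$. Hence $(\sigma\hat g)(i\omega)$ is regular on $I$.

If $\tilde\alpha\ne\alpha$, then \eqref{eqn:asym} gives $\sigma(z)=\pm a(0)^{-1/2}z^{-\min(\alpha,\tilde\alpha)/2}(1+o(1))$ in $\Sigma$. So $1/\sigma$ is a symbol, and $g$ is analytic on $I$ by lemma \ref{lem:local}. This contradiction proves $\tilde\alpha=\alpha$.

If now $\tilde q\ne q$, then $P_\sigma/\sigma$ is a symbol by lemma \ref{lem:factor}. By lemma \ref{lem:local}, $(P_\sigma\hat g)(i\omega)$ is regular on $I$. Thus $g$ is $\frac\alpha2$-lacunary, again a contradiction.

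(ii) Let $P\in\mathcal P_{\alpha/2}$ be as in definition \ref{def:lac}. Let $z_j$ be its zeros in $\{|z|>r_0,\ |\arg z-\frac\pi2|<\theta\}$. For large $r_0$, proposition \ref{prop:deform} applies to the numbers $z_j^\alpha$ together with their conjugates. It gives $\tilde q\neq q$ such that, with $\tilde\alpha=\alpha$, we have $\sigma(z)=-(F/D)(z^\alpha)$. Then $\sigma/P$ is holomorphic in that sector, and it is a symbol by lemma \ref{lem:entire}(i) and (M). Since $\hat w=(\sigma/P)P\hat g$, lemma \ref{lem:local} shows that $w$ is analytic on $I$. By \eqref{eqn:D} and \eqref{eqn:F}, $\sigma(i\omega)$ decays faster than any power of $|\omega|$. So $w$, extended by zero to $t<0$, is smooth on $\mathbb R$ with bounded derivatives.

For (a), let $v$ be the solution for the data $(\alpha,q,u_0,u_1,f,0)$, and put
\[
\tilde f=f+(\tilde q-q)v+(\partial_t^\alpha w+\tilde\lambda_1w)\,\tilde\varphi_1/\tilde\varphi_1(0).
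\]
Since $\partial_t^\alpha w=\Gamma(2-\alpha)^{-1}t^{1-\alpha}*w''$, this source is admissible by proposition \ref{prop:rep} and \eqref{eqn:split}. By \eqref{eqn:lap}, the solution for $(\alpha,\tilde q,u_0,u_1,\tilde f,0)$ is $v+w\tilde\varphi_1/\tilde\varphi_1(0)$. Hence $\tilde h=\tilde k*g+h_0+w=h$.

For (b), note that $P_\sigma$ has real coefficients and that $\sigma(z)$ has a nonzero limit at $0$. Fix $\gamma\in(\frac\alpha2,1)$. By lemma \ref{lem:factor}, the symbol $b=P_\sigma/\sigma$ satisfies $|b(z)|\le ce^{c|z|^\gamma}$ throughout $\Re z\ge0$. By lemma \ref{lem:entire}(ii), we can solve $P_\sigma(\partial)U=w$ in a small rectangle around $\overline J$, symmetric about $\mathbb R$. Averaging $U(t)$ and $\overline{U(\bar t)}$, we may take $U$ real on $\mathbb R$. Let $\chi$ be a cut-off of Gevrey class $s\in(1,1/\gamma)$, supported in the rectangle, with $\chi=1$ on $J$. Then $\chi U$ is of the same class, and repeated integration by parts gives $|\widehat{\chi U}(z)|\le ce^{-|z|^{1/s}/c}$ for $\Re z\ge0$.

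Thus $b\,\widehat{\chi U}$ decays rapidly in this half-plane. It is the Laplace transform of the smooth real function
\[
g_1(t)=\frac1\pi\Re\int_0^\infty e^{i\omega t}b(i\omega)\widehat{\chi U}(i\omega)\,\d\omega,
\]
which vanishes for $t\le0$ and is analytic on $J$ by lemma \ref{lem:local}. Comparing Laplace transforms gives $(k-\tilde k)*g_1=P_\sigma(\partial)(\chi U)$, and this equals $w$ on $J$. Hence $(k-\tilde k)*(g-g_1)=0$ on $J$.
\end{proof}

\begin{corollary}\label{cor:generic}
The conclusion of theorem \ref{thm:main}{\rm(i)} holds for all $\alpha\in(0,2)$ in each of the following cases.
\begin{itemize}
\item[{\rm(i)}] The function $g$ is analytic at some point of $I$, but not at every point of $I$.
\item[{\rm(ii)}] The function $g$ lies outside a certain meagre subset of $X$, which does not depend on $I$. Here $X$ is $L^1(0,T)$ or any of the spaces $C^j[0,T]$.
\end{itemize}
\end{corollary}
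\begin{proof}
(i) Let $g$ be $\kappa$-lacunary on $I$ for some $\kappa<1$, and analytic at $t_0\in I$. We show that it is analytic at every $t_1\in I$. Choose an open rectangle, symmetric about $\mathbb R$ and containing $t_0$ and $t_1$, to which $W=P(\partial)\mathcal Cg$ extends. Solve $P(\partial)U=W$ there by lemma \ref{lem:entire}(ii). Then $\mathcal Cg-U$ solves the homogeneous equation in the union of the upper half of the rectangle and a disc around $t_0$. The convex hull of this domain contains $t_1$. By lemma \ref{lem:entire}(iii), $\mathcal Cg$ extends across $t_1$.

(ii) Fix a rational $\kappa\in(0,1)$, an integer $n$, and an open disc $B$ whose diameter is a subinterval of $(0,T)$ with rational ends. Let $Z$ be the set of $g\in X$ for which there is an entire $P$, with $P(0)=1$ and $|P(z)|\le e^{n|z|^\kappa}$, such that $P(\partial)\mathcal Cg$ extends to $B$ with modulus at most $n$. These countably many sets contain all functions that are lacunary on some interval. Each $Z$ is closed: apply Montel's theorem to the functions $P$ and to the extensions, and pass to the limit in $\int_0^\infty e^{i\omega t}(P\hat g)(i\omega)\,\d\omega$ for $\Im t>0$.

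If $Z$ had an interior point $g$, it would also contain $g+\phi$ for some nonzero $\phi\in C_c^\infty(B\cap\mathbb R)$. By Hadamard's theorem, the product of the two corresponding functions $P$ lies in $\mathcal P_{\kappa'}$ for $\kappa<\kappa'<1$. So $\phi$ would be $\kappa'$-lacunary on $B\cap\mathbb R$, which the proof of (i) excludes.
\end{proof}

For instance, every piecewise analytic $g$ with a jump or a corner in $I$ gives uniqueness. The next example shows that the exponent $\alpha/2$ is a real threshold.

\begin{example}
Let $g(t)=\sum_{n\ge1}n^{-2}\cos(n^pt)$ with $p>1$. On any window, $g$ gives uniqueness if and only if $p\alpha\le2$.

Indeed, let $U(t)=\frac12\sum n^{-2}e^{in^pt}$. By the reflection principle, $\mathcal Cg-U$ extends across $(0,T)$. If $p\alpha>2$, the product with zeros $in^p$ lies in $\mathcal P_{\alpha/2}$ and annihilates $U$. Conversely, suppose that $P\in\mathcal P_{\alpha/2}$ and that $\sum n^{-2}P(in^p)e^{in^pt}$ extends across $I$. By the Fabry gap theorem \cite{Lev}, a Dirichlet series whose gaps tend to infinity cannot be continued across any point of its line of convergence. Hence $|P(in^p)|\le e^{-\delta n^p}$ for some $\delta>0$ and all large $n$. By lemma \ref{lem:entire}(i), $P$ has a zero within distance one of $in^p$ for all large $n$. This forces $p\alpha>2$.
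\end{example}

\begin{remark}
Jin and Zhou \cite{JZ} suggested an extension to the multi-term derivative $\sum_jr_j\partial_t^{\alpha_j}$, with finitely many $r_j>0$ and distinct $\alpha_j\in(0,1)$. Theorem \ref{thm:main}{\rm(i)} holds for it with $\alpha=\max\alpha_j$, and all $r_j$ and $\alpha_j$ are determined. In \eqref{eqn:lap}, replace $z^\alpha$ by $\Phi(z)=\sum r_jz^{\alpha_j}$ and $z^{\alpha-1}$ by $\Phi(z)/z$. In $\Sigma$ we have $|\arg\Phi|\le|\arg z|$, and $|\Phi|$ is comparable to $\sum|z|^{\alpha_j}$. So proposition \ref{prop:rep} holds with the same proof. There are then three cases.

If the leading terms of $\Phi$ and $\tilde\Phi$ differ, $\sigma$ is asymptotic to a nonzero multiple of a power of $z$. If they agree but $\Phi\ne\tilde\Phi$, then $|\Phi-\tilde\Phi|\to\infty$, and \eqref{eqn:asym} with Cauchy's formula gives
\[
m(\Phi)-m(\tilde\Phi)=-\tfrac12a(0)^{-1/2}\Phi^{-3/2}(\Phi-\tilde\Phi)(1+o(1)).
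\]
This dominates $(m-\tilde m)(\tilde\Phi)$, because $m-\tilde m=((\tilde q-q)\psi/D,\tilde\psi/\tilde D)=O(|\eta|^{-3/2})$ by Green's identity and \eqref{eqn:bounds}. In both cases $1/\sigma$ is a symbol. If $\Phi=\tilde\Phi$, apply the proof of lemma \ref{lem:factor} in the convex set $\{|\arg z-\frac\pi2|<\theta,\ \Im z>r_0\}$. For large $r_0$, $\Phi$ is injective there, since $\Phi'$ is asymptotic to a positive multiple of $z^{\alpha-1}$ and so takes values in a half-plane not containing $0$.
\end{remark}

\subsection{Unknown excitation}
If $g$ vanishes on $I$, it is lacunary there. For time-independent sources, however, the memory of the equation retains an earlier excitation, and this excitation need not be known. An exponential polynomial is a finite linear combination of functions $t^je^{\mu t}$ with $\mu\in\mathbb C$. Examples are zero, constants and sinusoids.

\begin{theorem}\label{thm:blind}
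Let two admissible sets of data with time-independent sources satisfy \eqref{eqn:data}. Suppose that $g$ agrees on $I$ with an exponential polynomial $p$, and that $g-p$ is not almost everywhere zero on $(0,T_1)$.
\begin{itemize}
\item[{\rm(i)}] If $2\alpha\notin\mathbb Z$, then $\tilde\alpha=\alpha$, $\tilde q=q$, and $\tilde g=g$ on $(0,T_2)$.
\item[{\rm(ii)}] If $\alpha\in\{\frac12,\frac32\}$ and in addition $\tilde g=g$ on $(0,T_1)$, then $\tilde\alpha=\alpha$ and $\tilde q=q$.
\end{itemize}
\end{theorem}
Here $h$ and $\tilde h$ are analytic on $I$, so it is enough that they agree on a sequence accumulating in $I$.

The proof takes place on the Riemann surface $\mathcal R$ of $\log z$. Fix $\gamma$ with $\frac12\max(\alpha,\tilde\alpha)<\gamma<1$. Let $\mathcal F$ be the field of quotients of holomorphic functions on $\mathcal R$ that are $O(e^{c|z|^\gamma})$ for $|z|\ge1$, uniformly in $\arg z$. It contains the rational functions and the real powers of $z$. By \eqref{eqn:m}, it also contains $m(z^\alpha)$ and $R(z^\alpha)v$ for $v\in L^2(\Omega)$, and their counterparts with a tilde. Put
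\[
\mathsf T\phi(z)=\phi(e^{2\pi i}z),\qquad\Delta=\mathsf T-1 .
\]
Both operators preserve $\mathcal F$ and commute with multiplication by single-valued functions.

\begin{lemma}\label{lem:growth}
If $v\in L^1(0,\infty)$ has bounded support and $\hat v\in\mathcal F$, then $v=0$.
\end{lemma}
\begin{proof}
Take $\gamma'\in(\gamma,1)$ and substitute $z=e^{i\pi}(1+\xi)^{1/\gamma'}\in\mathcal R$, with $\Re\xi>0$. After multiplication by $\exp(-C(1+\xi)^{\gamma/\gamma'})$ with large $C$, the numerator and denominator of $\hat v$ are bounded. So the holomorphic function $\xi\mapsto\hat v(z)$ is in the Nevanlinna class, and $\log^+|\hat v(z)|$ has a positive harmonic majorant \cite[chapter 2]{Duren}. By Harnack's inequality, $\log|\hat v(-r)|\le cr^{\gamma'}$ for large $r>0$.

For each $\epsilon>0$, the function $e^{\epsilon z}\hat v(z)$ is therefore bounded on the negative axis. It is of exponential type and is bounded by $\|v\|_{L^1}$ on the imaginary axis. The Phragm\'en-Lindel\"of principle, applied first in the two left quadrants and then in the left half-plane, bounds it there by $\|v\|_{L^1}$. Letting $\epsilon\to0$, we see that $\hat v$ is bounded on $\mathbb C$. Since $\hat v(z)\to0$ as $z\to+\infty$, we get $v=0$.
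\end{proof}

\begin{proof}[Proof of theorem \ref{thm:blind}]
\emph{Step 1: eliminating the excitations.} Replace $g$ and $\tilde g$ by $p$ for $t\ge T_2$, and keep the sources constant for all time. This does not change the solutions on $(0,T_2)$. By proposition \ref{prop:rep}, $h-\tilde h$ is analytic on $(T_1,\infty)$, so it vanishes there. Hence the Laplace transforms $G$, $\tilde G$ and $H$ of $g-p$, $\tilde g-p$ and $h-\tilde h$ are entire. By lemma \ref{lem:growth}, $G\notin\mathcal F$.

Write $M=m(z^\alpha)$ and $\tilde M=\tilde m(z^{\tilde\alpha})$. By \eqref{eqn:lap} and analytic continuation, $MG-\tilde M\tilde G-H\in\mathcal F$. Applying $\Delta$ gives
\begin{equation}\label{eqn:jump}
G\,\Delta M-\tilde G\,\Delta\tilde M\in\mathcal F .
\end{equation}
Let $\rho=e^{2\pi i\alpha}\ne1$. For small $|z|$,
\begin{equation}\label{eqn:taylor}
\Delta M=\sum_{j\ge1}(\rho^j-1)m_jz^{j\alpha},\qquad m_j=(-1)^j\sum_n\varphi_n(0)^2\lambda_n^{-j-1}\ne0 .
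\end{equation}
So $\Delta M\not\equiv0$. With $\Lambda=\Delta\tilde M/\Delta M\in\mathcal F$, \eqref{eqn:jump} becomes
\begin{equation}\label{eqn:Lambda}
G-\Lambda\tilde G\in\mathcal F .
\end{equation}
Since $G\notin\mathcal F$, we have $\Lambda\not\equiv0$ and $\tilde G\notin\mathcal F$. In particular $\tilde\alpha\ne1$. Applying $\Delta$ to \eqref{eqn:Lambda} gives $\tilde G\Delta\Lambda\in\mathcal F$, which forces $\Delta\Lambda=0$. Consequently
\begin{equation}\label{eqn:affine}
\tilde M=\Lambda M+B,
\end{equation}
where both $\Lambda$ and $B$ are single-valued meromorphic functions on $\mathbb C\setminus\{0\}$.

\emph{Step 2: the order.} By \eqref{eqn:taylor} and its counterpart for $\tilde M$,
\begin{equation}\label{eqn:zero}
\Lambda(z)=c_1z^{\tilde\alpha-\alpha}(1+o(1))\quad\mbox{as }|z|\to0,\qquad c_1\ne0 .
\end{equation}
In case (ii), \eqref{eqn:Lambda} reads $(1-\Lambda)G\in\mathcal F$. So $\Lambda=1$ and $\tilde\alpha=\alpha$, and we may go to step 4.

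In case (i), \eqref{eqn:zero} and $\mathsf T\Lambda=\Lambda$ give $e^{2\pi i\tilde\alpha}=\rho$. Apply $\mathsf T-\rho$ to $\Delta\tilde M=\Lambda\Delta M$. This removes the terms with $j=1$. The terms with $j=2$ now carry the factor $(\rho^2-\rho)(\rho^2-1)$, which is nonzero because $2\alpha\notin\mathbb Z$. Hence also $\Lambda(z)=c_2z^{2(\tilde\alpha-\alpha)}(1+o(1))$ with $c_2\ne0$. Comparison with \eqref{eqn:zero} yields $\tilde\alpha=\alpha$.

\emph{Step 3: $\Lambda=1$ in case} (i). Applying powers of $\mathsf T$ to \eqref{eqn:affine}, we obtain
\begin{equation}\label{eqn:orbit}
\tilde m(\rho^jz^\alpha)=\Lambda(z)\,m(\rho^jz^\alpha)+B(z),\qquad j\in\mathbb Z .
\end{equation}
The group $\{\rho^j\}$ has at least three elements, so it meets every closed arc of length $2\pi/3$. For each $z$ we can thus choose, among the points $\rho^jz^\alpha$, two points $\eta_\pm$ with $\pm\arg\eta_\pm\in[\frac\pi6,\frac{5\pi}6]$. Then
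\[
\Lambda(z)=\frac{\tilde m(\eta_+)-\tilde m(\eta_-)}{m(\eta_+)-m(\eta_-)} .
\]
All four values are finite, and $\Im m(\eta_+)<0<\Im m(\eta_-)$ by \eqref{eqn:m}. Keeping the two indices fixed near $z$, we see that $\Lambda$ has no pole at $z$. By \eqref{eqn:asym}, the denominator has modulus at least $c^{-1}|z|^{-\alpha/2}$ for large $z$, and it differs from the numerator by $o(|z|^{-\alpha/2})$. So $\Lambda\to1$ at infinity. Since $\Lambda$ is bounded near $0$ by \eqref{eqn:zero}, Liouville's theorem gives $\Lambda=1$.

\emph{Step 4: the potential and the excitation.} In both cases \eqref{eqn:orbit} now holds with $\Lambda=1$. Since $\rho\ne1$, for each $z$ there is $j$ with $\Re(\rho^jz^\alpha)\ge0$. By \eqref{eqn:bounds}, $B(z)=(\tilde m-m)(\rho^jz^\alpha)$ is holomorphic and bounded on $\mathbb C\setminus\{0\}$, and tends to zero at infinity. Hence $B=0$, so $\tilde m=m$ and $\tilde q=q$. Finally, \eqref{eqn:Lambda} and lemma \ref{lem:growth} give $\tilde g=g$.
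\end{proof}

The restrictions on $\alpha$ cannot be removed.

\begin{proposition}\label{prop:half}
Let $\tilde\alpha=\alpha\in\{\frac12,1,\frac32\}$ and $T_1>0$. For any $q,\tilde q\in\mathcal Q$ there are nonzero $g,\tilde g\in C_c^\infty(0,T_1)$ such that, with zero initial data and sources, $h=\tilde h$ for all $t\ge T_1$. For $\alpha=1$ one can take $\tilde g=g$.
\end{proposition}
\begin{proof}
Let $\chi\in C_c^\infty(0,T_1)$ be nonzero and of Gevrey class $s\in(1,2/\alpha)$. For $\alpha=1$, take $g=\tilde g=(D\tilde D)(\partial)\chi$. Then $h=(N\tilde D)(\partial)\chi$ and $\tilde h=(\tilde ND)(\partial)\chi$ vanish for $t\ge T_1$.

For $\alpha\in\{\frac12,\frac32\}$, the square of $\eta=z^\alpha$ is $z$ or $z^3$. Splitting into even and odd parts in $\eta$, we can write
\[
N(\eta)D(-\eta)=P_0(z)+\eta P_1(z),\qquad D(\eta)D(-\eta)=Q(z).
\]
Here $P_0$, $P_1$ and $Q$ are entire, real on $\mathbb R$, and $O(e^{c|z|^{\alpha/2}})$. Thus $m(\eta)=(P_0+\eta P_1)/Q$. We have $P_1\not\equiv0$, since $m$ has only negative poles and so is not even. Put $g=(Q\tilde P_1)(\partial)\chi$ and $\tilde g=(\tilde QP_1)(\partial)\chi$. Both are nonzero, and
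\[
m(z^\alpha)\hat g-\tilde m(z^\alpha)\hat{\tilde g}=(P_0\tilde P_1-\tilde P_0P_1)\hat\chi .
\]
Hence $h-\tilde h$ is supported in $\operatorname{supp}\chi$.
\end{proof}

As in \cite{JZ}, part of the remaining data can be recovered once $\alpha$ and $q$ are known.

\begin{corollary}
In theorem \ref{thm:main}{\rm(i)} or theorem \ref{thm:blind}, let $\alpha\ne1$ and let the sources be time independent. Then $\tilde g=g$ on $(0,T_2)$, $\tilde u_1=u_1$, and $u_0-\tilde u_0=A^{-1}(f-\tilde f)$. In particular, either of $u_0$ and $f$ is determined when the other is known.
\end{corollary}
\begin{proof}
We already know that $\tilde\alpha=\alpha$ and $\tilde q=q$. By linearity it suffices to consider one solution with $g=h=0$ on $I$. Set $g=0$ for $t\ge T_2$. As in step 1 above, $\hat g\,\Delta M\in\mathcal F$, so $g=0$ by lemma \ref{lem:growth}. Then $h$ is analytic for $t>0$, and so it vanishes. Thus $R(z^\alpha)(f+z^\alpha u_0+z^{\alpha-1}u_1)=0$ on $\mathcal R$. The residue at $z=\lambda_n^{1/\alpha}e^{i\pi/\alpha}$ gives
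\[
(f,\varphi_n)-\lambda_n(u_0,\varphi_n)=\lambda_nz^{-1}(u_1,\varphi_n).
\]
For $\alpha<1$ we have $u_1=0$, and for $\alpha>1$ this $z$ is not real. In either case both sides vanish for every $n$.
\end{proof}

\section{Concluding remarks}
We have characterized the excitations for which Cauchy data on a time window determine the order and the potential, in the presence of an unknown past and an unknown source that is analytic in time. We have also found all orders for which an unknown past excitation can be recovered together with them.

Two questions are left open. First, for time-independent sources, non-lacunarity is sufficient, but it is necessary only up to the analytic correction in theorem \ref{thm:main}(ii)(b). Theorem \ref{thm:blind} shows that some lacunary excitations do give uniqueness in this smaller class, and we have not classified all of them. Second, the proofs concern exact data and give neither a stability estimate nor a reconstruction algorithm. It would be interesting to know how the stability in theorem \ref{thm:blind} deteriorates as $\alpha$ approaches $\frac12$.

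\appendix
\section{The proof of proposition \ref{prop:deform}}
We combine the classical multiplier built from factors $\sin x/x$ with an isospectral transformation of Gel'fand-Levitan type, cf.\ \cite{GL,PT}.

\emph{Step 1: the function $F$.} Let $\operatorname{s}(\zeta)=\sinh\zeta/\zeta$ and $\delta_j=2|\eta_j|^{-1/2}$. For a small $\tau>0$, define
\[
F(\zeta^2)=\tau\operatorname{s}(\ell\zeta/32)^8\prod_j\Big(1-\frac{\zeta^2}{\eta_j}\Big)\operatorname{s}(\delta_j\zeta)^2 .
\]
The product converges locally uniformly. So $F$ is entire and real on $\mathbb R$, and $F(0)=\tau$. Since $(1+x^2/4)\sin^2x\le x^2$ for real $x$, the $j$th factor has modulus at most one on the imaginary $\zeta$-axis. It has exponential type $2\delta_j$, so by the Phragm\'en-Lindel\"of principle its modulus is at most $e^{2\delta_j|\Re\zeta|}$. As $\sum2\delta_j\le\ell/4$, we obtain \eqref{eqn:F}.

By \eqref{eqn:D}, $|F/D|\le c\tau n^{-8}$ on the circle $|\eta|=(n\pi/\ell)^2$ for large $n$. By \eqref{eqn:eig}, exactly one pole lies between two consecutive large circles. Let $c_n\in\mathbb R$ be the residue of $F/D$ at $-\lambda_n$. The residue theorem gives
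\begin{equation}\label{eqn:res}
|c_n|\le c\tau n^{-6},\qquad\sum_nc_n=0,\qquad\frac{F(\eta)}{D(\eta)}=\sum_n\frac{c_n}{\eta+\lambda_n}.
\end{equation}

\emph{Step 2: the potential.} Put $y_n=\varphi_n/\varphi_n(0)$. Let $X$ be the space of sequences with the norm $\sup_nn^{-2}|v_n|$. Let $\mathcal W(x)$ be the operator on $X$ with entries $\mathcal W_{jn}(x)=c_n\int_0^xy_jy_n$. By \eqref{eqn:eig} and \eqref{eqn:res}, the maps $x\mapsto(y_n(x))\in X$ and $x\mapsto\mathcal W(x)$ are $C^1$ with Lipschitz derivatives, and the latter has $C^{1,1}$ norm $O(\tau)$. For small $\tau$, a Neumann series solves
\begin{equation}\label{eqn:GL}
v_j(x)+\sum_n\mathcal W_{jn}(x)v_n(x)=y_j(x),\qquad j\ge1,
\end{equation}
with $\|v_j\|_{W^{2,\infty}}\le cj^2$. The equation itself then gives $\|v_j\|_{L^\infty}\le c$. These bounds justify the termwise differentiations below. Define
\[
S=\sum_nc_nv_ny_n,\qquad\tilde q=q-aS'-(aS)' .
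\]
Then $\|S\|_{C^1}=O(\tau)$. So $\tilde q-q$ is continuous, and for small $\tau$ we have $\tilde q\in\mathcal Q$ and $\|\tilde q-q\|_{L^\infty}<\epsilon$.

Suppose that $(ay')'=(q-\lambda)y$, and that uniformly bounded functions $w_n$ satisfy
\begin{equation}\label{eqn:wn}
w_n'=y_ny,\qquad(\lambda-\lambda_n)w_n=a(y_n'y-y_ny').
\end{equation}
Put $v=y-\sum c_nv_nw_n$ and $e_n=(av_n')'-(\tilde q-\lambda_n)v_n$. Since $v'=y'-\sum c_nv_n'w_n-Sy$, we find
\begin{align}
(av')'-(\tilde q-\lambda)v&=(q-\tilde q)y-\sum_nc_n\big(e_n+(\lambda-\lambda_n)v_n\big)w_n-ay\sum_nc_nv_n'y_n-(aSy)'\nonumber\\
&=\big(q-\tilde q-aS'-(aS)'\big)y-\sum_nc_ne_nw_n=-\sum_nc_ne_nw_n.\label{eqn:ident}
\end{align}
First take $y=y_j$, $\lambda=\lambda_j$ and $w_n=\int_0^xy_jy_n$. Then \eqref{eqn:wn} holds and $v=v_j$. So \eqref{eqn:ident} says that the sequence $(e_n(x))\in X$ is annihilated by $1+\mathcal W(x)$ for almost every $x$. Hence all $e_n$ vanish. Evaluating \eqref{eqn:GL} and its derivative at $0$ gives $v_j(0)=1$, $S(0)=\sum c_n=0$ and $v_j'(0)=0$.

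Next take $\eta>0$, $\lambda=-\eta$, $y=\psi(\cdot,\eta)/D(\eta)$ and $w_n=-\int_x^1y_ny$. Again \eqref{eqn:wn} holds, since $y(1)=y_n(1)=0$. By \eqref{eqn:ident}, $\tilde{\mathcal A}v=\eta v$. Moreover $v(1)=0$ and $-a(0)v'(0)=-a(0)y'(0)=1$. Therefore
\[
\tilde m(\eta)=v(0)=m(\eta)+\sum_nc_n(y_n,y)=m(\eta)+\sum_n\frac{c_n}{\eta+\lambda_n}.
\]
By \eqref{eqn:res} and analytic continuation, $\tilde m-m=F/D$. In particular $\tilde q\ne q$.\qed

\end{document}
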